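\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SE}{\operatorname{SE}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mU}{\mathcal{U}}

\title{On the Stable Transitivity Conjecture\\ for Lie Groups of Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
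\maketitle

\begin{abstract}
We prove the stable transitivity conjecture of Melbourne, Ni\c{t}ic\u{a} and T\"or\"ok for every connected Lie group of polynomial growth: among the $C^r$ extensions of a hyperbolic basic set that avoid the half-space obstruction, an open and dense set is topologically transitive.
This includes the Euclidean groups $\SE(n)$ with $n$ odd and the nilpotent groups of every class.
The proof also shows that a H\"older extension by a connected nilpotent Lie group is transitive if and only if its abelianisation is.
\end{abstract}

\section{Introduction}

Let $X$ be a hyperbolic basic set of a diffeomorphism $f$, and let $G$ be a connected Lie group.
A map $\beta\colon X\to G$, called a \emph{cocycle}, defines the \emph{extension}
\[
f_\beta\colon X\times G\to X\times G,\qquad f_\beta(x,g)=(fx,\,g\beta(x)).
\]
Such extensions are the standard models of hyperbolic dynamics with a continuous symmetry.
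Two basic questions about them are whether $f_\beta$ is \emph{transitive}, that is, has a dense orbit, and whether it stays transitive when $\beta$ is perturbed.

For non-compact $G$, transitivity can fail on an open set of cocycles.
If $G=\R$ and $\beta>0$, every orbit escapes in one direction.
More generally, $f_\beta$ is not transitive when $\beta$ is cohomologous to a cocycle with values in a proper sub-semigroup with non-empty interior.
Melbourne, Ni\c{t}ic\u{a} and T\"or\"ok conjectured that this is essentially the only obstruction: among the cocycles that avoid it, an open and dense set should give transitive extensions (see \cite{MNT05} and the survey \cite{NT15}).

The conjecture has been confirmed for several families of groups.
The compact case goes back to Brin \cite{Brin} and was completed by Field, Melbourne and T\"or\"ok \cite{FMT}.
The case $G=\R^n$ is treated in \cite{NP,FMT}.
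For the Euclidean groups $\SE(n)=\R^n\rtimes\SO(n)$, the conjecture holds when $n$ is even \cite{MN,MNT06}, and similar methods apply to certain semidirect products of compact and nilpotent groups \cite{Nit}.
These last results use periodic orbits along which the product of the cocycle generates a relatively compact subgroup.

Less is known when such orbits are not available, as for a typical cocycle in $\SE(3)$ or in a simply connected nilpotent group.
For $\SE(n)$ with $n$ odd \cite{MNT09} and for the Heisenberg groups \cite{MNT12}, transitivity was shown to be residual.
Ni\c{t}ic\u{a} and T\"or\"ok then obtained an open and dense set for the Heisenberg groups \cite{NT14}.
To our knowledge, the conjecture has remained open for $\SE(n)$ with $n\geq3$ odd, and for general nilpotent groups.

There is a parallel question in algebra, namely when a sub-semigroup of a nilpotent group is a group.
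Dong \cite{Dong} decided the Identity Problem in $\UT(4,\Z)$ by studying strings of large powers $B_{\sigma(1)}^t\cdots B_{\sigma(m)}^t$.
The entries of such a product are polynomials in $t$, and their leading terms depend only on the images of the $B_i$ in the abelianisation.
When these images generate the whole space as a cone, the leading terms point in enough directions to bring a product back to the identity.
Results for arbitrary nilpotency class are due to Abels and Vinberg \cite{AV} for closed sub-semigroups of Lie groups, and to Shafrir \cite{Shafrir} for finitely generated groups.
These theorems do not apply directly to a H\"older cocycle, whose products do not form a semigroup.
Each concatenation of two orbit segments inserts an error, and the later factors amplify it.

In this paper we prove the conjecture for all connected Lie groups of polynomial growth (Theorem~\ref{thm:main}).
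This class contains every connected group that is compact, nilpotent, or a semidirect product $N\rtimes K$ with $N$ nilpotent and $K$ compact.
We also characterise the transitive H\"older extensions exactly (Theorem~\ref{thm:criterion}).
Our starting point is the idea of \cite{Dong}.
Since the leading terms of a string of long blocks see only the abelianisation, they are unaffected by bounded errors between the blocks.
We use such strings to steer any orbit back into one fixed compact set.
A minimality argument then shows that the semigroup of asymptotic returns introduced in \cite{MNT05} is a cocompact group.
This reduces the conjecture to the known compact case.
Groups of exponential growth, such as $\operatorname{SL}(2,\R)$, are not covered.

\section{Preliminaries}

Throughout, $f$ is a $C^2$ diffeomorphism of a compact manifold $M$.
The set $X\subseteq M$ is a \emph{basic set}, that is, a transitive locally maximal hyperbolic set, and it is not a single periodic orbit.
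We fix a periodic point $p\in X$, of period $q$.
We use the following standard facts \cite{KH}.
There are infinitely many orbits in $X$ homoclinic to $p$, and the Anosov closing lemma holds.
There are constants $\varepsilon_0,C>0$ and $0<\lambda<1$ such that, for $x,y\in X$ with $d(x,y)\leq\varepsilon\leq\varepsilon_0$, some $w\in X$ satisfies
\begin{equation}\label{eq:lps}
d(f^{-j}w,f^{-j}x)\leq C\varepsilon\lambda^j,\qquad d(f^{j}w,f^{j}y)\leq C\varepsilon\lambda^j\qquad(j\geq0).
\end{equation}
Two orbits in $X$ that are asymptotic approach each other at the rate $O(\lambda^j)$.
The letter $C$ denotes constants that depend only on $f$, $G$ and the cocycle, and may change from line to line.

Let $G$ be a connected Lie group with Lie algebra $\fg$.
Write $|g|$ for the distance from $g$ to $1$ in a left-invariant Riemannian metric, so that
\[
|gh|\leq|g|+|h|,\qquad |g^{-1}|=|g|,\qquad |hgh^{-1}|\leq\|\Ad h\|\,|g|.
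\]
The group $G$ has \emph{polynomial growth} if the Haar measure of the ball of radius $n$ is bounded by a polynomial in $n$.
By the theorem of Guivarc'h and Jenkins \cite{Guivarch,Jenkins}, this holds if and only if all eigenvalues of all $\Ad g$ have modulus one.
From now on, $G$ has polynomial growth.

For $r>0$, we give $C^r(M,G)$ the $C^r$ topology; as in \cite{FMT}, the case $r=1$ is read as Lipschitz.
The restriction to $X$ of such a map is $\alpha$-H\"older with $\alpha=\min(r,1)$.
For a cocycle $\beta$ put
\[
\beta_n(x)=\beta(x)\beta(fx)\cdots\beta(f^{n-1}x),\qquad a=\beta_q(p).
\]
A \emph{segment} is a pair $(x,n)$ with $x\in X$ and $n\geq1$.
It \emph{starts} at $x$, \emph{ends} at $f^nx$, and has \emph{length} $n$ and \emph{product} $\beta_n(x)$.
The \emph{reversed cocycle} $\beta^-(x)=\beta(f^{-1}x)^{-1}$ over $f^{-1}$ has products $\beta^-_n(f^nx)=\beta_n(x)^{-1}$.

\begin{definition}
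Let $\beta\colon X\to G$ be a H\"older cocycle.
\begin{enumerate}
\item[(i)] The extension $f_\beta$ is \emph{transitive} if, for all non-empty open sets $U,U'\subseteq X\times G$, some $n\geq1$ satisfies $f_\beta^n(U)\cap U'\neq\emptyset$.
\item[(ii)] The cocycle $\beta$ is \emph{inseparable} if, for every non-zero continuous homomorphism $\chi\colon G\to\R$, there is a periodic point $x=f^nx$ with $\chi(\beta_n(x))>0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a connected Lie group of polynomial growth, and let $r>0$.
The inseparable cocycles form an open subset of $C^r(M,G)$.
This subset contains an open and dense set of cocycles whose extensions are transitive.
\end{theorem}

This is the conjecture for $G$.
Indeed, suppose that $\beta$ is not inseparable, so that all periodic sums of $\chi\circ\beta$ are non-negative for some $\chi\neq0$.
By \cite{Bousch}, $\chi\circ\beta$ is cohomologous to a non-negative function.
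Lifting the transfer function along a one-parameter subgroup shows that $\beta$ is cohomologous to a cocycle with values in the maximal semigroup $\{\chi\geq0\}$.
So the set of cocycles that avoid the semigroup obstruction lies between the transitive ones and the inseparable ones.
For $G=\SE(n)$ with $n\geq2$, there is no non-zero $\chi$, and Theorem~\ref{thm:main} gives an open and dense subset of the whole space $C^r(M,\SE(n))$.

Our second theorem needs the usual holonomy estimates.
We postpone the routine proofs, including this one, to Appendix~\ref{app}.

\begin{lemma}\label{lem:dist}
Let $\beta$ be $\alpha$-H\"older, $x,y\in X$ and $\varepsilon>0$.
\begin{enumerate}
\item[(i)] If $g_1,\dots,g_n$ lie in a fixed compact set, then $\|\Ad(g_1\cdots g_n)\|=O(n^{\dim G})$.
\item[(ii)] If $d(f^jx,f^jy)\leq\varepsilon\lambda^j$ for all $j\geq0$, then the elements $e_n=\beta_n(y)\beta_n(x)^{-1}$ satisfy $|e_n|\leq C\varepsilon^\alpha$ and converge.
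\item[(iii)] If $d(f^{-j}x,f^{-j}y)\leq\varepsilon\lambda^j$ for all $j\geq0$, the same holds for $\beta_n(f^{-n}x)^{-1}\beta_n(f^{-n}y)$.
\end{enumerate}
The limits depend continuously on $\beta$ in the $\alpha$-H\"older topology.
\end{lemma}

\begin{definition}[Excursion, weight and homoclinic group]
An \emph{excursion} is a segment $(z,m)$ such that $d(f^{-j}z,f^{-j}p)\to0$ and $d(f^{m+j}z,f^jp)\to0$ as $j\to+\infty$.
Its \emph{weight} is
\[
w(z,m)=\lim_{n\to\infty}\ \bigl[a^{-n}\beta_{nq}(f^{-nq}z)\bigr]\ \beta_m(z)\ \bigl[\beta_{nq}(f^mz)\,a^{-n}\bigr].
\]
Both brackets converge by Lemma~\ref{lem:dist}.
The \emph{homoclinic group} $\Lambda=\Lambda(\beta)$ is the closed subgroup of $G$ generated by all weights.
\end{definition}

Groups of this kind go back to Brin \cite{Brin} and Parry \cite{Parry}.
The definition shows that $\Lambda(\beta^-)=\Lambda(\beta)$.
It also shows that $\Lambda(\sigma\circ\beta)=\overline{\sigma(\Lambda(\beta))}$ for every continuous homomorphism $\sigma$ to a connected Lie group of polynomial growth.

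\begin{theorem}\label{thm:criterion}
Let $G$ be a connected Lie group of polynomial growth and $\beta\colon X\to G$ a H\"older cocycle.
Then $f_\beta$ is transitive if and only if $\beta$ is inseparable and $\Lambda(\beta)=G$.
\end{theorem}

We quote three results.
The first is Losert's embedding theorem, applied to the quotient of $G$ by its maximal compact normal subgroup, with $K$ replaced by the closure of $\kappa(G)$.

\begin{lemma}[\cite{Losert}]\label{lem:Losert}
There are a simply connected nilpotent Lie group $N$, a compact connected group $K$ of automorphisms of $N$, and a continuous homomorphism
\[
\iota\colon G\to N\rtimes K,\qquad \iota(g)=(\nu(g),\kappa(g)),
\]
such that $\iota$ has compact kernel and closed cocompact image, and $\kappa(G)$ is dense in $K$.
\end{lemma}

\begin{lemma}[Auslander \cite{Auslander}, Mal'cev {\cite[Chapter~II]{Raghunathan}}]\label{lem:Aus}
A discrete cocompact subgroup of $N\rtimes K$ has finite image in $K$.
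The image in $N/[N,N]$ of a lattice of $N$ is a lattice.
\end{lemma}

\begin{lemma}[\cite{FMT}]\label{lem:FMT}
Let $H$ be a compact connected Lie group and $r>0$.
Then $C^r(M,H)$ contains an open and dense set of cocycles whose extensions of $f|_X$ are transitive.
\end{lemma}

We fix $\iota$, which is a proper map, and a bi-invariant metric on $K$.
Identify $N$ with its Lie algebra $\fn$ by the exponential map.
Choose a $K$-invariant decomposition $\fn=V_1\oplus\cdots\oplus V_s$ in which $V_j\oplus\cdots\oplus V_s$ is the $j$-th term of the lower central series.
Choose a $K$-invariant Euclidean norm $\|\cdot\|$ on $\fn$.
Put $V=V_1\cong N/[N,N]$, and let $\tau(g)$ be the $V$-component of $\nu(g)$.
Then
\begin{equation}\label{eq:law}
\nu(gh)=\nu(g)\cdot\kappa(g)\nu(h),\qquad \tau(gh)=\tau(g)+\kappa(g)\tau(h).
\end{equation}
Thus $G$ acts on $V$ by the affine isometries $v\mapsto\tau(g)+\kappa(g)v$.
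This action is cocompact.
In particular, $G$ preserves no proper affine subspace of $V$, since the distance to such a subspace would be invariant and unbounded.

\section{Transitivity of extensions by groups of polynomial growth}

This section proves Theorem~\ref{thm:criterion}.
The cocycle $\beta$ is $\alpha$-H\"older throughout.

\subsection{Overview of proof strategy}

For $x,y\in X$, let $L(x,y)$ be the set of all limits $\lim_k\beta_{n_k}(x_k)$, taken over sequences of segments with $x_k\to x$ and $f^{n_k}x_k\to y$.
This is a closed subset of $G$, and $f_\beta$ is transitive if and only if $L(x,y)=G$ for all $x,y$.
Write $L=L(p,p)$, and note that $a\in L$.
These sets can be multiplied, because segments can be glued.

\begin{lemma}\label{lem:glue}
Let $(x,n)$ and $(y,m)$ be segments with $d(f^nx,y)\leq\varepsilon\leq\varepsilon_0$.
There is a segment $(z,n+m)$ with $d(z,x)\leq C\varepsilon\lambda^n$, $d(f^{n+m}z,f^my)\leq C\varepsilon\lambda^m$ and
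\[
\beta_{n+m}(z)=\beta_n(x)\,e\,\beta_m(y),\qquad |e|\leq C\varepsilon^\alpha.
\]
Consequently $L(x,y)L(y,y')\subseteq L(x,y')$ for all $x,y,y'\in X$, and $L$ is a closed semigroup.
\end{lemma}

The semigroup $L$ comes from \cite{MNT05}.
It is related to the homoclinic group as follows.

\begin{proposition}\label{prop:LLambda}
We have $L\subseteq\Lambda$.
If $L$ is a group, then $L=\Lambda$.
\end{proposition}

The difficulty is therefore to find inverses in $L$.
We will not construct them directly, because it is enough to cancel any element up to a bounded error.

\begin{lemma}\label{lem:synd}
Let $S\subseteq G$ be a closed semigroup and $B\subseteq G$ a compact set such that $gS\cap B\neq\emptyset$ for all $g\in G$.
Then $S$ is a cocompact subgroup.
\end{lemma}

\begin{proof}
Consider the non-empty closed sets $Y\subseteq G$ with $YS\subseteq Y$.
Each of them meets $B$, so by compactness and Zorn's lemma there is a minimal one, $Y$.
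For $y\in Y$, the set $yS$ is again of this kind and lies in $Y$, so $yS=Y$.
Let $s\in S$.
As $ys\in Y$, we get $y\in Y=ysS$, which means $s^{-1}\in S$.
So $S$ is a group, and $G=BS$.
\end{proof}

We will verify the hypothesis of Lemma~\ref{lem:synd} for $L$ under the following assumptions:
\begin{enumerate}
\item[(A1)] $\kappa(\Lambda)$ is dense in $K$;
\item[(A2)] $\Lambda$ preserves no proper affine subspace of $V$;
\item[(A3)] $\beta$ is inseparable.
\end{enumerate}
Think of $g\in G$ as a position $\nu(g)\in N$ together with an orientation $\kappa(g)\in K$.
The next three subsections treat $K$, $V$ and $N$ in turn.
We first show that the orientation can be reset at bounded cost.
We then find finitely many orbits whose drifts generate $V$ as a cone.
Finally, we use strings of long blocks of these orbits to halve the size of any distant position.

\subsection{The compact part $K$}

\begin{lemma}\label{lem:bounded}
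Suppose that the products of all segments lie in one compact set.
Then every $L(x,y)$ is non-empty, and $L=\Lambda$ is a compact group.
\end{lemma}

\begin{proof}
The first claim follows from the transitivity of $f$ on $X$ and compactness.
A non-empty compact sub-semigroup of a topological group is a group, so Proposition~\ref{prop:LLambda} gives the second.
\end{proof}

\begin{lemma}\label{lem:join}
Assume (A1).
For every $\eta>0$ there are an integer $\ell_\eta$ and a compact set $B_\eta\subseteq G$ with the following property.
For all segments $(x,n)$, $(y,m)$ and all $k\in K$, there is a segment $(z,n')$ such that
\[
n+m\leq n'\leq n+m+\ell_\eta,\qquad d(z,x)\leq\lambda^n,\qquad d(f^{n'}z,f^my)\leq\lambda^m,
\]
and $\beta_{n'}(z)=\beta_n(x)\,c\,\beta_m(y)$ for some $c\in B_\eta$ with $d(\kappa(c),k)\leq\eta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:bounded} to $\kappa\circ\beta$.
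For this cocycle $L=K$, and hence $L(x',y')\supseteq L(x',p)\,L\,L(p,y')=K$ for all $x',y'$.
Let $\varepsilon>0$.
By compactness of $X\times X\times K$, there is $\ell$ such that every triple $(x',y',k)$ admits a segment $(w,j)$ with $j\leq\ell$ and
\[
d(w,x')<\varepsilon,\qquad d(f^jw,y')<\varepsilon,\qquad d(\kappa(\beta_j(w)),k)<\varepsilon.
\]
Take $x'=f^nx$ and $y'=y$.
Glue $(x,n)$ to $(w,j)$, and glue the result to $(y,m)$.
Both gaps are at most $C\varepsilon$.
So the product is $\beta_n(x)c\beta_m(y)$, where $c=e\beta_j(w)e'$ and $|e|,|e'|\leq C\varepsilon^\alpha$.
The two ends move by at most $C\varepsilon\lambda^n$ and $C\varepsilon\lambda^m$.
It remains to choose $\varepsilon$ small in terms of $\eta$.
\end{proof}

We say that $(z,n')$ is obtained by \emph{appending} $(y,m)$ to $(x,n)$, and we call $c$ the \emph{connector}.
Given $g\in G$ and $k'\in K$, a suitable choice of $k$ puts $\kappa(g\beta_n(x)c)$ within $\eta$ of $k'$.
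A \emph{continuation} of $(x,n)$ is a segment obtained from it by appending finitely many segments, possibly none.
Each step increases the length, so every continuation of $(x,n)$ starts within $\lambda^n/(1-\lambda)$ of $x$.

\subsection{The abelian part $V$}

\begin{proposition}\label{prop:cone}
Assume (A1)--(A3).
There are $(x_1,k_1),\dots,(x_l,k_l)\in X\times K$ such that the limits
\[
v_i=\lim_{n\to\infty}\frac1n\,k_i\tau(\beta_n(x_i))
\]
exist and generate $V$ as an $\R_{\geq0}$-cone.
\end{proposition}

\begin{proof}
On $X\times K$, consider the map $F(x,k)=(fx,k\kappa(\beta(x)))$ and the function $\psi(x,k)=k\tau(\beta(x))$.
By \eqref{eq:law}, the $n$-th Birkhoff sum of $\psi$ at $(x,k)$ is $k\tau(\beta_n(x))$.
Let $\mR\subseteq V$ be the set of integrals of $\psi$ against $F$-invariant probability measures.
It is $K$-invariant, since left multiplication by $K$ commutes with $F$.

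It suffices to show that every $\varphi\in V\setminus\{0\}$ has $\langle\varphi,v\rangle>0$ for some $v\in\mR$.
Indeed, by ergodic decomposition, $v$ can then be taken to come from an ergodic measure.
By compactness of the unit sphere, finitely many such $v$ serve all $\varphi$, and so they generate $V$ as a cone.
Birkhoff's theorem provides the points $(x_i,k_i)$.

Suppose instead that $\varphi\neq0$ and $\langle\varphi,v\rangle\leq0$ for all $v\in\mR$.
The same inequality holds for every $k\varphi$, and hence for the Haar average $\bar\varphi=\int_Kk\varphi\,dk$.

\emph{Case 1: $\bar\varphi\neq0$.}
As $\bar\varphi$ is fixed by $K$, the map $\chi(g)=\langle\bar\varphi,\tau(g)\rangle$ is a homomorphism.
It is non-zero, because the action on $V$ is cocompact.
By (A3), $\chi\circ\beta$ has positive sum along some periodic orbit.
The product of the uniform measure on this orbit with Haar measure is $F$-invariant.
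It gives $v\in\mR$ with $\langle\bar\varphi,v\rangle>0$, a contradiction.

\emph{Case 2: $\bar\varphi=0$.}
For $v\in\mR$, the continuous function $k\mapsto\langle k\varphi,v\rangle$ is non-positive with zero average, so it vanishes.
Let $W\neq0$ be the span of $K\varphi$, and let $P$ be the orthogonal projection onto $W$, which commutes with $K$.
Then $P\psi$ has zero integral against every invariant measure.
Its Birkhoff averages therefore tend to zero uniformly:
\begin{equation}\label{eq:sublinear}
\sup_{x\in X}\|P\tau(\beta_n(x))\|=o(n).
\end{equation}

We claim that this quantity is in fact bounded.
Choose $\eta$ so that every $k\in K$ within $\eta$ of $1$ satisfies $\|k-1\|\leq1/2$ on $V$.
Put $b=\max_{c\in B_\eta}\|\tau(c)\|$.
Suppose that $u=P\tau(\beta_n(x))$ has $\|u\|>2b$ for some segment $(x,n)$.
Starting from $(x,n)$, append copies of $(x,n)$ repeatedly.
If the current product is $g$, choose the connector $c$ with $\kappa(gc)$ within $\eta$ of $1$.
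By \eqref{eq:law}, this step adds $\kappa(g)P\tau(c)+\kappa(gc)u$ to $P\tau(g)$.
So the component along $u$ increases by at least $\|u\|/2-b>0$, while the length increases by at most $n+\ell_\eta$.
This contradicts \eqref{eq:sublinear} and proves the claim.

Now apply Lemma~\ref{lem:bounded} to $\sigma\circ\beta$, where $\sigma=(P\tau,\kappa)\colon G\to W\rtimes K$.
It shows that $\sigma(\Lambda)$ is relatively compact, and therefore fixes a point $v_0\in W$.
Then $\Lambda$ preserves the proper affine subspace $v_0+W^\perp$, contrary to (A2).
\end{proof}

\subsection{The nilpotent part $N$}

For $t>0$, let $D_t$ be the linear map of $\fn$ that multiplies $V_j$ by $t^j$.
For $u=\sum_j u_j$ with $u_j\in V_j$, put $|u|_N=\max_j\|u_j\|^{1/j}$.
Then $|D_tu|_N=t|u|_N$, and $K$ commutes with $D_t$ and preserves $|\cdot|_N$.
We recall two facts about the large-scale geometry of $N$ \cite{Guivarch,Pansu,Breuillard}.
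\begin{enumerate}
\item[(N1)] As $T\to\infty$, the products $D_{1/T}(D_Tu\cdot D_Tu')$ converge to a limit $u*u'$, uniformly on compact sets.
The limit $(\fn,*)$ is a nilpotent Lie group in exponential coordinates, and its Lie algebra is generated by $V$.
\item[(N2)] A product of $n$ elements from a fixed compact subset of $N$ has $|\cdot|_N=O(n)$.
\end{enumerate}

The law $*$ records the leading terms of a product, which for $\UT(4,\Z)$ are the terms in $t$, $t^2$ and $t^3$ computed in \cite{Dong}.
The next lemma says that a long block with a drift has the same leading term as a large power.

\begin{lemma}\label{lem:straight}
Let $u_1,u_2,\dots$ be a bounded sequence in $N$ whose $V$-components have Ces\`aro limit $v$.
Then $D_{1/n}(u_1\cdots u_n)\to v$.
\end{lemma}

The following lemma is the classical convexification argument of control theory.
It says that the leading terms of strings point in all directions once the cone in $V$ is full.

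\begin{lemma}\label{lem:dense}
Suppose that $v_1,\dots,v_l$ generate $V$ as an $\R_{\geq0}$-cone.
Then the products $t_1v_{i_1}*\cdots*t_mv_{i_m}$, with $m\geq0$ and all $t_j>0$, are dense in $\fn$.
\end{lemma}

We now combine the three parts.

\begin{proposition}\label{prop:steer}
Assume (A1)--(A3).
There is a compact set $B\subseteq G$ such that, for every $g\in G$, every segment has a continuation $(x',n')$ with $g\beta_{n'}(x')\in B$.
\end{proposition}

\begin{proof}
We claim that there is $R>0$ with the following property: whenever $|\nu(g\beta_n(x))|_N=T\geq R$, some continuation $(x',n')$ of $(x,n)$ has $|\nu(g\beta_{n'}(x'))|_N\leq T/2$.
Iterating the claim proves the proposition with $B=\{h:|\nu(h)|_N\leq R\}$, which is compact because $\iota$ is proper.

Suppose that the claim fails.
Then there is a sequence of counterexamples with $T\to\infty$; we omit its index.
Write $g_0=g\beta_n(x)$.
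After passing to a subsequence, $D_{1/T}\nu(g_0)$ converges to some $y\in\fn$.
Take $(x_i,k_i)$ and $v_i$ from Proposition~\ref{prop:cone}.
By Lemma~\ref{lem:dense}, there are indices $i_1,\dots,i_m$ and numbers $t_1,\dots,t_m>0$ such that
\begin{equation}\label{eq:half}
|y*t_1k'_1v_{i_1}*\cdots*t_mk'_mv_{i_m}|_N<1/2
\end{equation}
when $k'_1=\cdots=k'_m=1$.
Fix $\eta>0$ so small that \eqref{eq:half} holds whenever every $k'_j\in K$ is within $\eta$ of $1$.
The string and $\eta$ are now fixed, and only $T$ varies.

Append to $(x,n)$ the $m$ segments $(x_{i_j},\lceil t_jT\rceil)$, in order.
Write $s_j$ for their products, $c_j\in B_\eta$ for the connectors, and $g_j=g_{j-1}c_js_j$.
Choose the connectors so that $\kappa(g_{j-1}c_j)=k'_jk_{i_j}$ with $k'_j$ within $\eta$ of $1$.
The resulting continuation has $g\beta_{n'}(x')=g_m$.
By \eqref{eq:law},
\begin{equation}\label{eq:string}
\nu(g_m)=\nu(g_0)\cdot\prod_{j=1}^m\Bigl(\kappa(g_{j-1})\nu(c_j)\ \cdot\ k'_jk_{i_j}\nu(s_j)\Bigr).
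\end{equation}
Pass to a further subsequence along which each $k'_j$ converges, and denote the limit again by $k'_j$.

We apply $D_{1/T}$ to each factor of \eqref{eq:string}.
The factors $\kappa(g_{j-1})\nu(c_j)$ are bounded, so their images tend to $0$.
By \eqref{eq:law}, $k_i\nu(\beta_n(x_i))$ is the product of the first $n$ terms of a bounded sequence in $N$, whose $V$-components have Ces\`aro limit $v_i$.
Lemma~\ref{lem:straight} therefore gives $D_{1/T}(k'_jk_{i_j}\nu(s_j))\to t_jk'_jv_{i_j}$.
By (N1), $D_{1/T}\nu(g_m)$ converges to the product in \eqref{eq:half}.
Hence $|\nu(g_m)|_N<T/2$ for large $T$, a contradiction.
\end{proof}

\subsection{The whole group $G$}

\begin{proposition}\label{prop:group}
Assume (A1)--(A3).
Then $L=\Lambda$, and this subgroup is cocompact in $G$.
If moreover $\Lambda=G$, then $f_\beta$ is transitive.
\end{proposition}

\begin{proof}
The reversed cocycle also satisfies (A1)--(A3).
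Let $B$ and $B^-$ be the compact sets that Proposition~\ref{prop:steer} gives for $\beta$ and $\beta^-$.
Fix $x,y\in X$ and $g\in G$, and let $n\geq1$.

Continuing $(x,n)$, we find a segment of length at least $n$ that starts within $C\lambda^n$ of $x$ and has product in $g^{-1}B$.
Doing the same for $f^{-1}$ at $y$, we find a segment of length at least $n$ that ends within $C\lambda^n$ of $y$ and has product in $(B^-)^{-1}$.
Append the second to the first, using Lemma~\ref{lem:join} with $\eta=1$.
The result starts within $C\lambda^n$ of $x$ and ends within $C\lambda^n$ of $y$.
Its product lies in $g^{-1}B^*$, where $B^*=B\,B_1\,(B^-)^{-1}$ is compact and independent of $x,y,g,n$.
Letting $n\to\infty$, we obtain
\[
gL(x,y)\cap B^*\neq\emptyset\qquad\text{for all }x,y\in X\text{ and }g\in G.
\]
By Lemma~\ref{lem:synd}, $L$ is a cocompact subgroup, and by Proposition~\ref{prop:LLambda} it equals $\Lambda$.
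If $\Lambda=G$, then $L(x,y)\supseteq L(x,p)\,L\,L(p,y)=G$, since the outer factors are non-empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $\Lambda=G$, then (A1) and (A2) hold, so Proposition~\ref{prop:group} gives sufficiency.
Conversely, let $f_\beta$ be transitive.
Then $L=G$, and so $\Lambda=G$ by Proposition~\ref{prop:LLambda}.
Let $\chi\colon G\to\R$ be a non-zero continuous homomorphism.
There are segments whose two ends tend to $p$ and along which the sums of $\chi\circ\beta$ tend to $1$.
The closing lemma replaces them by periodic orbits and, as $\chi\circ\beta$ is H\"older, changes the sums by $o(1)$.
Thus $\beta$ is inseparable.
\end{proof}

\begin{corollary}\label{cor:nil}
Let $G$ be a connected nilpotent Lie group.
A H\"older extension $f_\beta$ is transitive if and only if the induced extension by $G/\overline{[G,G]}$ is transitive.
\end{corollary}

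\begin{proof}
A factor of a transitive map is transitive.
Conversely, if the induced extension is transitive, Theorem~\ref{thm:criterion} shows that $\beta$ is inseparable and that $\Lambda[G,G]$ is dense in $G$.
It remains to show that a closed subgroup $H$ with $H[G,G]$ dense equals $G$.

We use induction on the nilpotency class $c$, the abelian case being clear.
Let $Z$ be the closure of the last non-trivial term of the lower central series.
By induction, $HZ$ is dense.
Commutators of length $c\geq2$ are continuous in their entries, and do not change when the entries are multiplied by elements of the central subgroup $Z$.
So $H$ contains all such commutators of $G$, and hence contains $Z$.
Thus $H=HZ$ is closed and dense.
\end{proof}

\section{Genericity analysis and concluding remarks}

It remains to show that $\Lambda=G$ for an open and dense set of inseparable cocycles.
We impose two open and dense conditions.
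The first is obtained by the familiar device of perturbing along finitely many homoclinic orbits.

\begin{lemma}\label{lem:U1}
There is an open and dense set $\mU_1\subseteq C^r(M,G)$ such that, for $\beta\in\mU_1$, condition (A2) holds and the identity component $\Lambda^0$ is normal in $G$.
\end{lemma}

\begin{proof}
Let $G$ act linearly on $\fg\oplus V\oplus\R$ by
\[
\rho(g)(Y,v,t)=(\Ad(g)Y,\ \kappa(g)v+t\tau(g),\ t).
\]
Let $\mA$ be the linear span of $\rho(G)$, and let $J=\dim\mA$.
Choose excursions $(z_j,m_j)$, $1\leq j\leq J$, on distinct non-periodic orbits, and write $w_j(\beta)$ for their weights.
Let $\mU_1$ be the set of $\beta$ for which the $\rho(w_j(\beta))$ span $\mA$.
It is open by Lemma~\ref{lem:dist}.

The orbits of $p,z_1,\dots,z_J$ form a compact set in which each $z_j$ is isolated.
Take smooth functions $\theta_j$ on $M$ that equal $1$ at $z_j$ and vanish on the rest of this set.
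For $Y_1,\dots,Y_J\in\fg$, replace $\beta$ by $\exp(\sum_j\theta_jY_j)\beta$.
This turns $w_j$ into $h_j\exp(Y_j)h_j'$, where $h_j,h_j'$ do not depend on the $Y_i$ and $h_jh_j'=w_j(\beta)$.
So arbitrarily small perturbations of $\beta$ move $(w_1,\dots,w_J)$ over a neighbourhood in $G^J$.
The tuples that fail to span $\mA$ are the zeros of a determinant, which is a non-zero analytic function on the connected manifold $G^J$.
Hence $\mU_1$ is dense.

For $\beta\in\mU_1$, every linear subspace invariant under $\rho(\Lambda)$ is invariant under $\mA$, and so under $\rho(G)$.
Applied to the Lie algebra of $\Lambda$, this shows that $\Lambda^0$ is normal.
Applied to the span of $E\times\{1\}$, it shows that a $\Lambda$-invariant affine subspace $E\subseteq V$ is $G$-invariant, and hence equals $V$.
\end{proof}

The second condition comes from the compact case.
We have to control all homomorphisms to compact groups at once, and there may be uncountably many.
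The openness in Lemma~\ref{lem:FMT} allows us to do this with a single compact quotient.

\begin{lemma}\label{lem:U2}
There is an open and dense set $\mU_2\subseteq C^r(M,G)$ such that, for $\beta\in\mU_2$, the group $H=\Lambda(\beta)$ satisfies
\begin{equation}\label{eq:Bohr}
\overline{\sigma(H)}=\overline{\sigma(G)}\quad\text{for every continuous homomorphism $\sigma$ from $G$ to a compact Lie group.}
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the solvable radical of $G$, and put $Q=G/\overline{[G,S]}$.
A connected solvable normal subgroup of a compact connected Lie group is central, so every $\sigma$ in \eqref{eq:Bohr} factors through $Q$.
It therefore suffices to arrange that the closure $\Lambda_Q$ of the image of $\Lambda$ in $Q$ is all of $Q$.

By the eigenvalue criterion for polynomial growth, the Levi subalgebra of $\fg$ is compact.
So the Lie algebra of $Q$ is the direct sum of a compact semisimple algebra and an abelian one.
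Hence $Q\cong K_0\times\R^h$ with $K_0$ compact and connected.
For a real $h\times h$ matrix $A$, let $\pi_A\colon G\to K_0\times\T^h$ be the quotient map to $Q$ followed by $(k,v)\mapsto(k,Av\bmod\Z^h)$.

The map $\beta\mapsto\pi_I\circ\beta$ is continuous in the $C^r$ topology.
It is also open.
Indeed, if $\varsigma$ is a smooth local section of $\pi_I$ with $\varsigma(1)=1$, then a cocycle $\gamma$ close to $\pi_I\circ\beta$ lifts to the cocycle $\varsigma(\gamma\cdot(\pi_I\circ\beta)^{-1})\,\beta$, which is close to $\beta$.
Let $\mU_2$ be the preimage under this map of the set given by Lemma~\ref{lem:FMT} for $K_0\times\T^h$.
Then $\mU_2$ is open and dense.

Let $\beta\in\mU_2$.
For all $A$ close to $I$, the cocycle $\pi_A\circ\beta$ is close to $\pi_I\circ\beta$, so its extension is transitive.
By Proposition~\ref{prop:LLambda},
\begin{equation}\label{eq:piA}
\pi_A(\Lambda)\text{ is dense in }K_0\times\T^h\text{ for all $A$ close to $I$.}
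\end{equation}
In particular $\Lambda_Q$ projects densely to $K_0$, so it contains all commutators of $Q$.
If $\Lambda_Q\neq Q$, then some non-trivial character $(k,v)\mapsto\omega(k)\exp(2\pi i\langle\xi,v\rangle)$ of $Q$ is trivial on $\Lambda_Q$.
Density in $K_0$ forces $\xi\neq0$.
For a large integer $n$, choose $\ell\in\Z^h\setminus\{0\}$ with $\|n\xi-\ell\|\leq\sqrt h$, and define $A$ by
\[
A^\top=I+\frac{(n\xi-\ell)\,\ell^\top}{\|\ell\|^2}.
\]
Then $A^\top\ell=n\xi$, and $A\to I$ as $n\to\infty$.
The non-trivial character $(k,t)\mapsto\omega(k)^n\exp(2\pi i\langle\ell,t\rangle)$ of $K_0\times\T^h$ is trivial on $\pi_A(\Lambda)$.
This contradicts \eqref{eq:piA}.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $H$ be a closed cocompact subgroup of $G$ that satisfies \eqref{eq:Bohr} and whose identity component $H^0$ is normal in $G$.
Then $H=G$.
\end{lemma}

\begin{proof}
The hypotheses pass to $G/H^0$, so we may assume that $H$ is discrete.
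Apply Lemma~\ref{lem:Losert} to this new group $G$.
As $\iota$ is proper, $\iota(H)$ is discrete and cocompact in $N\rtimes K$.
The group $\kappa(H)$ is finite by Lemma~\ref{lem:Aus}, and dense in the connected group $K$ by \eqref{eq:Bohr}.
So $K$ is trivial, and $\iota(H)$ is a lattice in $N$.

Suppose that $N$ is non-trivial.
By Lemma~\ref{lem:Aus}, some non-zero continuous homomorphism $N\to\R$ maps $\iota(H)$ into $\Z$.
Its composition with $\iota$ is non-zero by cocompactness, and is onto because $G$ is connected.
Reducing modulo $\Z$ contradicts \eqref{eq:Bohr}.
So $N$ is trivial and $G$ is compact.
Now \eqref{eq:Bohr} for the identity map gives $H=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The continuous homomorphisms $G\to\R$ form a finite-dimensional space.
By compactness of its unit sphere, the inseparability of $\beta$ is witnessed by finitely many periodic orbits.
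The same orbits serve for all cocycles uniformly close to $\beta$, so inseparability is an open condition.

Let $\beta\in\mU_1\cap\mU_2$ be inseparable.
Lemma~\ref{lem:U2} gives (A1), and Lemma~\ref{lem:U1} gives (A2).
By Proposition~\ref{prop:group}, $\Lambda$ is cocompact.
By Lemma~\ref{lem:rigid}, $\Lambda=G$.
Theorem~\ref{thm:criterion} now shows that $f_\beta$ is transitive.
\end{proof}

The smooth structure of $M$ enters only in this last section.
The proofs of Theorem~\ref{thm:criterion} and Corollary~\ref{cor:nil} use just transitivity, the closing lemma and the exponential estimates of Section~2, so they also apply to irreducible subshifts of finite type.

Polynomial growth is used in Section~3 in two ways.
It makes the holonomy estimates hold for every H\"older cocycle, and it makes bounded connectors negligible for the leading terms of a string.
For groups of exponential growth, a bunching assumption restores the first property, and Lemma~\ref{lem:synd} holds in any Lie group.
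A natural next step is to find an analogue of Proposition~\ref{prop:steer} for such groups.
It would have to take into account maximal semigroups that are not half-spaces, and we leave this open.

\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
(i) Put $\Ad(G)$ in block triangular form along a composition series of $\fg\otimes\C$.
Each diagonal block is an irreducible matrix group with bounded traces.
By Burnside's theorem, it contains a basis $b_1,b_2,\dots$ of the full matrix algebra.
The coordinates $g\mapsto\operatorname{tr}(gb_i)$ are bounded on the group, so the group is bounded.

Write each $\Ad g_j$ as its block diagonal part plus its strictly triangular part, and expand the product.
A non-zero term has fewer than $\dim G$ strictly triangular factors, separated by products of diagonal parts.
So there are $O(n^{\dim G})$ non-zero terms, and they are uniformly bounded.

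(ii) We have $e_0=1$ and
\[
e_j^{-1}e_{j+1}=\beta_j(x)\,\bigl[\beta(f^jy)\beta(f^jx)^{-1}\bigr]\,\beta_j(x)^{-1}.
\]
The bracket is at distance at most $C(\varepsilon\lambda^j)^\alpha$ from $1$.
By (i),
\[
|e_j^{-1}e_{j+1}|\leq C(1+j)^{\dim G}\lambda^{\alpha j}\varepsilon^\alpha.
\]
The right side is summable, which gives both the bound and the convergence.

(iii) Apply (ii) to the reversed cocycle and take inverses.

The constants are uniform on a H\"older neighbourhood of $\beta$, and each $e_n$ depends continuously on $\beta$.
So the limits do as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Let $w$ be given by \eqref{eq:lps} for the pair $(f^nx,y)$, and put $z=f^{-n}w$.
The bounds on the two ends are part of \eqref{eq:lps}.
Lemma~\ref{lem:dist} gives $\beta_n(z)=\beta_n(x)e'$ and $\beta_m(w)=e''\beta_m(y)$ with $|e'|,|e''|\leq C\varepsilon^\alpha$.
Take $e=e'e''$.

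For the last assertion, take sequences of segments that realise $\gamma\in L(x,y)$ and $\gamma'\in L(y,y')$, and glue them term by term.
The gaps tend to zero.
So the new segments have ends tending to $x$ and $y'$, and products tending to $\gamma\gamma'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LLambda}]
Let $(x,n)$ be a segment with both ends within a small distance $\varepsilon$ of $p$.
Apply \eqref{eq:lps} to $(p,x)$ to obtain $w_1$.
Then $d(f^nw_1,p)\leq C\varepsilon$, so we can apply \eqref{eq:lps} to $(f^nw_1,p)$ to obtain $w_2$.
The point $z=f^{-n}w_2$ satisfies
\[
d(f^{-j}z,f^{-j}p)\leq C\varepsilon\lambda^j,\qquad d(f^{n+j}z,f^jp)\leq C\varepsilon\lambda^j\qquad(j\geq0).
\]
Thus $(z,n)$ is an excursion.
Apply Lemma~\ref{lem:dist} to compare $\beta_n(x)$, $\beta_n(w_1)$ and $\beta_n(z)$, and to bound the two brackets in the definition of the weight.
This gives $w(z,n)=e\beta_n(x)e'$ with $|e|,|e'|\leq C\varepsilon^\alpha$.
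Hence every element of $L$ is a limit of weights, and $L\subseteq\Lambda$.

Now suppose that $L$ is a group, and fix an excursion $(z,m)$.
The segment $(f^{-nq}z,m+2nq)$ has both ends within $O(\lambda^{nq})$ of $p$.
Its product is $a^n\gamma_na^n$, where $\gamma_n\to w(z,m)$.
Since $a^{-n}\in L$, there is a segment with both ends within $\lambda^{nq}$ of $p$ and product $a^{-n}e_n$, where $|e_n|\leq\lambda^{nq}$.
Glue one copy of it on each side of the first segment.
The ends of the result tend to $p$, and its product is
\[
(a^{-n}e_ne'_na^n)\ \gamma_n\ (a^ne''_na^{-n})\ e_n,\qquad |e'_n|,|e''_n|=O(\lambda^{\alpha nq}).
\]
By Lemma~\ref{lem:dist}(i), $\|\Ad a^{\pm n}\|$ grows at most polynomially, so this product tends to $w(z,m)$.
Thus the closed group $L$ contains every weight, and $\Lambda\subseteq L$.
\end{proof}

The last two proofs use the following estimate in the Lie group $(\fn,*)$.
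For fixed $v\in\fn$ and $C_0>0$, and for integers $b\to\infty$,
\begin{equation}\label{eq:Euler}
\|\xi_j-v/b\|\leq C_0/b^2\ \ (1\leq j\leq b)\qquad\Longrightarrow\qquad\|\xi_1*\cdots*\xi_b-v\|=O(1/b).
\end{equation}
To see this, write $\xi_j=(v/b)*\epsilon_j$, where $\epsilon_j$ is at distance $O(b^{-2})$ from the identity in a left-invariant Riemannian metric.
Moving all the $\epsilon_j$ to the right conjugates them by elements $tv$ with $|t|\leq1$.
So the product is $v*\epsilon$, where $\epsilon$ is at distance $O(1/b)$ from the identity.

\begin{proof}[Proof of Lemma~\ref{lem:straight}]
Fix a large integer $b$.
Cut $u_1\cdots u_n$ into $b$ consecutive blocks of length $n/b+O(1)$, and let $\xi_j$ be the image under $D_{1/n}$ of the product of the $j$-th block.
The $V$-component of a product is the sum of the $V$-components, so that of $\xi_j$ tends to $v/b$ as $n\to\infty$.
By (N2), for large $n$ the $V_i$-component of $\xi_j$ has norm at most $(C_1/b)^i$, with $C_1$ independent of $b$.
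Hence the hypothesis of \eqref{eq:Euler} holds for all large $n$, with $C_0$ independent of $b$.

By (N1), $D_{1/n}(u_1\cdots u_n)=\xi_1*\cdots*\xi_b+o(1)$.
Therefore
\[
\limsup_{n\to\infty}\|D_{1/n}(u_1\cdots u_n)-v\|=O(1/b),
\]
and $b$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
The closure $S$ of the set of these products is a closed semigroup.
Write any $v\in V$ as $\sum_ic_iv_i$ with $c_i\geq0$.
The element $\xi=(c_1v_1/b)*\cdots*(c_lv_l/b)$ lies in $S$ and equals $v/b+O(b^{-2})$.
By \eqref{eq:Euler}, its $b$-th power tends to $v$.
So $S$ contains $V$.
As $V$ is closed under inversion, $S$ contains the closed subgroup generated by $V$.
The Lie algebra of this subgroup contains $V$, so by (N1) the subgroup is all of $\fn$.
\end{proof}

\end{document}
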